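\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rbb}{\mathbb R}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\tz}{\widetilde z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Counting critical points on polygons]{Counting the critical points of second Neumann eigenfunctions on polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a second Neumann eigenfunction on a convex $n$-gon other than a rectangle has at most $2n-2$ critical points and at most $n$ local extrema. Both bounds are attained for every $n$. For simply connected polygons that are not convex we obtain a bound that is linear in $n$. We also show that unstable critical points occur on convex $n$-gons exactly when $n\ge 4$.
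\end{abstract}

\maketitle

\section{Introduction}

As the temperature of an insulated body evens out, the last pattern to survive is typically that of a second Neumann eigenfunction $u$. Rauch's hot spots conjecture places the extrema of $u$ on the boundary (see \cite{BB}). It fails for some domains with holes \cite{BW}. It was proved for Lip-1 domains in \cite{AB} and for triangles in \cite{JM1}, and recent preprints prove it for simply connected plane domains whose boundary is smooth \cite{OAI}, has convex corners \cite{PGPR}, or is merely Lipschitz \cite{DJYZ} \cite{Li}. We will rely on the following case. Throughout, a \emph{polygon} is a compact region bounded by a simple closed polygonal curve.

\begin{thm}[{\cite[Theorem 1.1]{DJYZ}, \cite[Theorem 1.1]{Li}}]\label{thm:interior}
The gradient of a second Neumann eigenfunction on a polygon does not vanish at any interior point.
\end{thm}

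It remains to understand the critical points on the boundary, and these are the subject of this paper. Unless the polygon is a rectangle, there are finitely many \cite{JM3}. Judge and Mondal \cite{JM2} showed that a Lip-1 polygon with no two sides orthogonal has exactly two, its acute vertices. Chen, Gui, and Yao \cite{CGY} showed that a triangle has at most one that is not a vertex. Isosceles trapezoids and kites are treated in \cite{DGJYYZ}. On the other hand, Miyamoto \cite{Miy} found convex polygons with arbitrarily many hot spots. To our knowledge, no bound in terms of the number of sides was known beyond triangles, even for convex quadrilaterals.

The \emph{order} of a critical point in the interior of a side is the order to which the derivative of $u$ along that side vanishes. A vertex of a convex polygon is counted as a critical point, of order one, when it is a local extremum of $u$.

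\begin{thm}\label{thm:convex}
Let $u$ be a second Neumann eigenfunction on a convex $n$-gon that is not a rectangle.
\begin{enumerate}[(a)]
\item Counted with order, $u$ has at most $2n-2$ critical points.
\item Counted with order, at most three of them lie in the interior of any one side.
\item At most $n$ critical points are local extrema. There are at most $n-2$ others, and they lie in the interiors of distinct sides.
\end{enumerate}
The bounds in (a) and (c) are attained for every $n\ge3$, and the bound in (b) is attained as well.
\end{thm}

The eigenvalue is not assumed to be simple. Without convexity we still obtain the correct order of growth.

\begin{thm}\label{thm:general}
Let $P$ be an $n$-gon that is not a rectangle, and let $m$ be the number of its angles that are at least $3\pi/2$. Counted with order, a second Neumann eigenfunction on $P$ has at most $8n+4m-12$ nonvertex critical points. This number is less than $11n$.
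\end{thm}

We do not claim that these constants are sharp. In particular, we have not been able to decide whether the bound $2n-2$ holds for nonconvex polygons.

The same method strengthens the two main theorems of \cite{JM2}. Recall that a polygon is \emph{Lip-1} if, after a rotation, it is bounded by the graphs of two functions with Lipschitz constant at most one that agree exactly at the two ends of their common interval. We call the two points where the graphs meet the \emph{tips}. The next result removes the hypothesis on orthogonal sides from \cite[Theorem 1.2]{JM2}. Its new part is the absence of critical points on the sides; for monotonicity and simplicity compare \cite{AB} \cite{Roh}.

\begin{thm}\label{thm:lip}
On a Lip-1 polygon that is not a rectangle, the second Neumann eigenvalue is simple. The eigenfunction has no nonvertex critical point and is strictly monotone along each of the two graphs. Its only local extrema are the tips.
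\end{thm}

As in \cite{JM2}, a nonvertex critical point $p$ of $u$ on an $n$-gon $P$ is called \emph{stable} if, whenever $n$-gons $P_k$ converge to $P$ and second Neumann eigenfunctions $u_k$ on $P_k$ converge to $u$, there are critical points of $u_k$ that converge to $p$.

\begin{thm}\label{thm:unstable}
On a convex polygon that is not a rectangle, each unstable nonvertex critical point of a second Neumann eigenfunction has order two. There exists a nonrectangular convex $n$-gon with such a point if and only if $n\ge4$.
\end{thm}

Existence for $n=4$ is \cite[Theorem 1.1]{JM2}, whose hypothesis is now supplied by Theorem \ref{thm:interior}. Stability for triangles was conjectured in \cite{JM2} and is essentially contained in \cite{CGY}.

The arguments of \cite{JM1} \cite{JM2} \cite{CGY} deform the polygon and follow the nodal sets of directional derivatives. Our upper bounds are proved on a fixed polygon, and they use the nodal domains of the \emph{product} of two orthogonal derivatives. The paper is organized as follows.

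In \S\ref{sec:direction} we introduce the angle $\omega$ of $\nabla u$, which is single valued by Theorem \ref{thm:interior}, and describe it near the vertices and the critical points.

In \S\ref{sec:product} we prove the main analytic fact: each nodal domain of $u_xu_y$ reaches a side or a reflex vertex (Proposition \ref{prop:key}). The tool is Rohleder's variational principle for the gradient \cite{Roh}, which also underlies the proofs of Theorem \ref{thm:interior}. Rohleder treats Lip-1 domains by modifying the two components of $\nabla u$ separately, and our test field is a local variant of that idea.

The counting is then plane topology. In \S\ref{sec:arcs} we attach to the critical points on a side a family of arcs that end elsewhere on the boundary. In \S\ref{sec:convex} we compare the order of their endpoints with the turning of a convex boundary and obtain the bounds of Theorem \ref{thm:convex}. In \S\ref{sec:general} we prove Theorems \ref{thm:general} and \ref{thm:lip}.

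In \S\ref{sec:examples} we show that Theorem \ref{thm:convex} is sharp, using Miyamoto's polygons for (a) and (c). In \S\ref{sec:unstable} we prove Theorem \ref{thm:unstable} by adapting the broken triangles of \cite{JM2}.

\section{The direction of the gradient}\label{sec:direction}

From now on $P$ is a polygon that is not a rectangle, and $u$ is a second Neumann eigenfunction with eigenvalue $\mu$. Orient $\partial P$ counterclockwise. For a side $e$, let $\psi_e$ be the angle of its direction, let $L_e$ be the constant unit vector field in that direction, and let $N_e$ be the constant unit vector field that is the inward normal along $e$. By reflection, $u$ is real-analytic up to the interior of each side.

Let $v$ be a vertex of angle $\beta$, and put $\nu=\pi/\beta$. Use polar coordinates at $v$ with $\theta=0$ on the side that begins at $v$. The Fourier-Bessel expansion $u=\sum_k c_kJ_{k\nu}(\sqrt\mu\, r)\cos(k\nu\theta)$ gives
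\begin{equation}\label{eq:bessel}
u=c_0\,J_0(\sqrt\mu\,r)+b\,r^\nu\cos(\nu\theta)+O\left(r^{2\nu}+r^{\nu+2}\right),
\end{equation}
where $c_0=u(v)$ and $b$ is a positive multiple of $c_1$. This formula may be differentiated twice. We say that $v$ is \emph{singular} if $\beta>\pi$ and $b\ne0$. We will use the following consequence of Courant's theorem.

\begin{prop}[{\cite[Propositions 6.1 and 6.3]{JM2}}]\label{prop:nodal}
The nodal set of $u$ is a simple arc that meets $\partial P$ only at its two endpoints, and these lie on different sides. It contains no nonvertex critical point. At each vertex, $c_0\neq0$ or $b\ne0$.
\end{prop}

\begin{lem}\label{lem:rectangle}
No directional derivative of $u$ vanishes on an open set, and $L_eu$ has finitely many zeros on each side $e$.
\end{lem}

\begin{proof}
If $u_x$ vanishes on an open set, then by analyticity $u$ is a multiple of $\cos(\sqrt\mu\,(y-y_0))$. By Theorem \ref{thm:interior}, $P$ lies between two consecutive critical lines of this function. By the Neumann condition, each side is vertical or lies on one of these two lines. Thus $P$ is a rectangle, which we have excluded.

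The normal derivative of $L_eu$ vanishes on $e$. So $L_eu$ cannot vanish along $e$, for it would then vanish identically. Its zeros are therefore isolated in the interior of $e$. They do not accumulate at a vertex, because there $L_eu|_e$ is a convergent series in powers of $r$ whose exponents increase to infinity.
\end{proof}

Let $\Sigma\subset\partial P$ be the finite set consisting of all vertices and all critical points. The set $P\setminus\Sigma$ is simply connected and contains no zero of $\nabla u$. Hence there is a smooth function $\omega:P\setminus\Sigma\to\Rbb$ with
\[
\nabla u=|\nabla u|\,(\cos\omega,\sin\omega).
\]
The Neumann condition says that $\omega\equiv\psi_e \pmod \pi$ on $e\setminus\Sigma$.

For a vertex $v$, consider a small circular arc in $P$ centered at $v$, traversed from $\theta=\beta$ to $\theta=0$. Let $j(v)$ be the change in $\omega$ along this arc. It is congruent to $-\beta$ modulo $\pi$ and does not depend on the radius.

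\begin{lem}\label{lem:vertex}
Let $v$ be a vertex of angle $\beta$.
\begin{enumerate}[(a)]
\item If $v$ is not singular, then $\nabla u$ tends to zero at $v$, and $D^2u$ is square integrable near $v$.
\item If $v$ is singular, then $j(v)=\pi-\beta$, and $\omega$ has negative derivative along each sufficiently small arc.
\item If $\beta<\pi$, then $j(v)\le\pi-\beta$. If moreover $v$ is a local extremum, then $j(v)=-\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
If $v$ is not singular, then each nonconstant term of the expansion has degree greater than one. This gives (a).

Suppose that $b\neq0$ and that either $\nu<2$ or $c_0=0$. Then $b\,r^\nu\cos(\nu\theta)$ is the leading nonconstant term, so $v$ is not a local extremum and $\partial_\theta\omega=1-\nu+o(1)$. Hence $j(v)=\pi-\beta$. This proves (b), and it proves (c) in this case.

Now let $\beta<\pi$. By Proposition \ref{prop:nodal}, in the remaining cases we have $c_0\ne0$. If $\nu>2$ or $b=0$, then the leading nonconstant term is $-\mu c_0r^2/4$, and so $j(v)=-\beta$.

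Finally, suppose that $\nu=2$. Then $u$ extends analytically to a neighborhood of $v$ and is even in each of the coordinates $x,y$ along the two sides. Since $\Delta u(v)\ne0$, we may assume that $u_{xx}(v)\ne0$. Near $v$ the function $u_x$ then vanishes only on $x=0$. So on a small arc $\omega$ stays in a closed interval of length $\pi$, and $j(v)=\pm\pi/2$. If $v$ is a local extremum, then $\partial_ru$ has the same sign on both sides. In that case $j(v)\equiv-\beta\pmod{2\pi}$, and so $j(v)=-\pi/2$.
\end{proof}

\begin{lem}\label{lem:side}
Let $p$ be a critical point of order $k$ in the interior of $e$. In a small half disk about $p$, the zero set of $L_eu$ consists of $k$ arcs issuing from $p$. The zero set of $N_eu$ consists of the diameter and finitely many arcs issuing from $p$. These arcs meet one another only at $p$, and each meets every small semicircle about $p$ once, in a simple zero of the restriction of the function to the semicircle.
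\end{lem}

\begin{proof}
Take $p=0$ and $e$ in the real axis. The functions $u_x$ and $u_y$ are nonzero solutions of $\Delta f=-\mu f$ that are respectively even and odd in $y$. Their leading Taylor polynomials are harmonic, and hence are multiples of $\operatorname{Re}(x+iy)^k$ and of $\operatorname{Im}(x+iy)^l$ for some $l\ge1$. The implicit function theorem in polar coordinates gives the arcs. They are disjoint by Theorem \ref{thm:interior}.
\end{proof}

\section{Nodal domains of a product of two derivatives}\label{sec:product}

In this section we show that $\nabla u$ cannot make a quarter turn in a region that stays away from the sides and the singular vertices.

Let $\Xcal$ be the space of vector fields $X\in L^2(P)$ such that $\dv X$ and $\curl X$ are square integrable and
\begin{equation}\label{eq:tangent}
\int_P X\cdot\nabla f+f\dv X=0\qquad\text{for each } f\in H^1(P).
\end{equation}
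For $X,Y\in\Xcal$ put
\[
E(X,Y)=\int_P \dv X\,\dv Y+\curl X\,\curl Y-\mu\,X\cdot Y .
\]
We have $\nabla u\in\Xcal$, and taking $f=u$ in \eqref{eq:tangent} shows that $E(\nabla u,X)=0$ for each $X\in\Xcal$. The following is Rohleder's principle \cite{Roh}; for this weak form see also \cite[Lemma 2.2]{DJYZ}.

\begin{lem}\label{lem:rohleder}
If $X\in\Xcal$, then $E(X,X)\ge0$. If equality holds and $X\ne0$, then $X$ is the gradient of a second Neumann eigenfunction.
\end{lem}

\begin{proof}
Since $P$ is simply connected, there is an orthogonal decomposition $X=\nabla a+\nabla^\perp a'$ with $a\in H^1$ of mean zero and $a'\in H^1_0$. The function $a$ lies in the domain of the Neumann Laplacian with $\Delta a=\dv X$, and $a'$ lies in the domain of the Dirichlet Laplacian with $\Delta a'=\curl X$. Therefore
\[
E(X,X)=\left(\|\Delta a\|^2-\mu\|\nabla a\|^2\right)+\left(\|\Delta a'\|^2-\mu\|\nabla a'\|^2\right).
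\]
The first Dirichlet eigenvalue exceeds $\mu$ \cite{Fil}, so the claim follows from the spectral theorem.
\end{proof}

\begin{prop}\label{prop:key}
Let $\alpha\in\Rbb$, and let $U$ be a component of
\[
\{z\in P\setminus\Sigma\,:\,\alpha<\omega(z)<\alpha+\pi/2\}.
\]
Then $U$ meets $\partial P$, or the closure of $U$ contains a singular vertex.
\end{prop}

\begin{proof}
Suppose that neither alternative holds. After a rotation we may assume that $\alpha=0$, so that $u_x>0$ and $u_y>0$ on $U$. By Lemma \ref{lem:vertex}, $\nabla u$ is bounded on $U$ and $D^2u\in L^2(U)$. Write $\partial U$ for the boundary of $U$ relative to $P\setminus\Sigma$. On it, $\omega$ equals $0$ or $\pi/2$.

\smallskip
(The test field) The form $\mathbf 1_U\,d\omega$ is locally the differential of a Lipschitz function. Indeed, near $z\in\partial U$ it is the differential of $\mathbf 1_U\cdot(\omega-\omega(z))$. Since $P\setminus\Sigma$ is simply connected, the form has a primitive $g$, which we normalize by $g=\omega$ on $U$. The function $g$ is continuous, and it is locally constant off $U\cup\partial U$. Hence it takes only the values $0$ and $\pi/2$ outside of $U$. Define
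\[
X=\begin{cases}
0 & \text{where } g=0,\\
(0,u_y) & \text{on } U,\\
\nabla u & \text{where } g=\pi/2.
\end{cases}
\]
Near a point of $\partial U$ where $\omega=0$, we have $X=(0,\mathbf 1_Uu_y)$, and $u_y$ vanishes on $\partial U$. Near a point of $\partial U$ where $\omega=\pi/2$, we have $X=\nabla u-(\mathbf 1_Uu_x,0)$, and $u_x$ vanishes on $\partial U$. So $X$ is locally Lipschitz on $P\setminus\Sigma$. It is tangent to $\partial P$, because $U$ does not meet $\partial P$.

At almost every point outside of $U$, either $X$ or $X-\nabla u$ vanishes together with its first derivatives. Hence $X$, $\dv X$, and $\curl X$ are square integrable. The divergence theorem gives \eqref{eq:tangent} for smooth $f$ that vanish near $\Sigma$. Cutting off a general smooth $f$ in the $\eps$-disks about $\Sigma$ produces an error bounded by a constant times the $L^2$ norms of $X$ and $\dv X$ on these disks, and this tends to zero. By density, $X\in\Xcal$.

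\smallskip
(Its energy) We have $E(X,X)=E(X-\nabla u,X)$, and the integrand on the right vanishes almost everywhere outside of $U$. On $U$ we have $X-\nabla u=(-u_x,0)$ and $X=(0,u_y)$. Thus
\begin{equation}\label{eq:det}
E(X,X)=\int_U\left(-u_{xx}u_{yy}+u_{xy}^2\right)=-\int_U\det D^2u .
\end{equation}

Let $Q$ be the open first quadrant. The map $\nabla u:U\to Q$ is proper. Indeed, it sends $\partial U$ to $\partial Q$, and it tends to zero at each point of $\Sigma$ in the closure of $U$. This map is bounded, so it is not onto, and its degree is zero. It follows that $\int_U\chi(\nabla u)\det D^2u=0$ for each $\chi\in C_c^\infty(Q)$. Letting $\chi$ increase to $1$, we find from \eqref{eq:det} that $E(X,X)=0$.

By Lemma \ref{lem:rohleder}, $X$ is the gradient of a second Neumann eigenfunction. The $x$-derivative of this eigenfunction vanishes on $U$, which contradicts Lemma \ref{lem:rectangle}.
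\end{proof}

\section{Arcs that leave a side}\label{sec:arcs}

Here we convert Proposition \ref{prop:key} into statements about the order of points on a circle. Let $P_\eps$ be obtained from $P$ by removing the open disks of a small radius $\eps$ about the points of $\Sigma$. It is a closed topological disk on which $\omega$ is continuous. Let $\Gamma$ be its boundary, oriented counterclockwise.

For a side $e$, let $\Gamma_e$ be the part of $\Gamma$ that runs along $e$ between the circular arcs about its two vertices. It consists of segments of $e$ and of semicircles about the critical points in the interior of $e$. Put
\begin{equation}\label{eq:h}
h_e=L_eu\cdot N_eu=\tfrac12|\nabla u|^2\sin 2(\omega-\psi_e).
\end{equation}

A \emph{crossing} of $e$ is a zero of $L_eu$ on $\Gamma_e$. By Lemma \ref{lem:side}, a critical point of order $k$ accounts for exactly $k$ crossings. At a crossing, $\omega$ passes strictly monotonically through a value congruent to $\psi_e+\pi/2$ modulo $\pi$. We call the crossing \emph{rising} if $\omega$ increases there, so that $h_e$ changes from positive to negative. Otherwise we call it \emph{falling}.

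If $v$ is a singular vertex of angle at least $3\pi/2$, then we \emph{mark} the point of the arc about $v$ at which $\omega$ equals the average of its values at the two ends of the arc. The arcs $\Gamma_e$ and the marked points will be called \emph{stations}.

\begin{lem}\label{lem:exit}
If $\eps$ is small enough, then the following holds for each side $e$. Each $z\in\Gamma_e$ with $h_e(z)\ne0$ is joined to a point $\lambda(z)$ by a simple arc in $P_\eps$ on which $h_e\neq0$. This arc meets $\Gamma$ only at its ends, and $\lambda(z)$ is either a point of $\partial P\setminus e$ or a marked point.
\end{lem}

\begin{proof}
The point $z$ lies on a semicircle about a critical point $p$. The arcs of Lemma \ref{lem:side} cut a fixed half disk about $p$ into finitely many sectors on which $h_e\ne0$. By \eqref{eq:h}, each sector lies in a set $U$ as in Proposition \ref{prop:key}, with $\alpha\equiv\psi_e\pmod{\pi/2}$. If $U$ meets $\partial P$, choose a path in $U$ from a point of the sector to $\partial P$, stopped at its first contact with $\partial P$. It does not end on $e$, where $h_e=0$.

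If not, then $U$ meets an arbitrarily small arc about a singular vertex $v$. On this arc $\omega$ is monotone, and its range is an interval $I$ of length $\beta-\pi<\pi$ that does not depend on the radius. Since $U$ contains neither end of the arc, we have $(\alpha,\alpha+\pi/2)\subset I$. Hence $\beta\ge3\pi/2$, and $(\alpha,\alpha+\pi/2)$ contains the midpoint of $I$. So $U$ contains the curve issuing from $v$ on which $\omega$ equals this midpoint. Choose a path in $U$ from a point of the sector to this curve.

We have chosen finitely many compact paths in $P\setminus\Sigma$. Take $\eps$ smaller than their distance to $\Sigma$. Join $z$ within its sector to the start of the chosen path, and follow that path. In the second case, continue along the curve to the marked point. Then erase any loops.
\end{proof}

Fix such an $\eps$, and fix the arcs. On $\Gamma_{e'}\cap\partial P$ the function $h_e$ has the sign of $\sin2(\psi_{e'}-\psi_e)$. Consequently, \emph{the sign of $h_e(z)$ is determined by the station that contains $\lambda(z)$.} Once $e$ is given, we write $\prec$ for the counterclockwise order on $\Gamma\setminus\Gamma_e$.

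\begin{lem}\label{lem:order}
Suppose that $z$ comes before $z'$ on $\Gamma_e$, that $h_e$ is nonzero at both points, and that $h_e$ takes both signs on the arc $[z,z']$. Then $\lambda(z')\prec\lambda(z)$, and these two points lie in different stations.
\end{lem}

\begin{proof}
If $h_e(z)$ and $h_e(z')$ have opposite signs, then the two arcs are disjoint and end in different stations. The order of their endpoints follows from the Jordan curve theorem. If the signs agree, apply this twice, using an intermediate point of the opposite sign.
\end{proof}

For each crossing $z$, fix nearby points $z^-$ before it and $z^+$ after it. We choose them so that the arcs $[z^-,z^+]$ are disjoint, $\omega$ is strictly monotone on each, and $h_e$ vanishes on each only at $z$. Two pairs of points on $\Gamma$ are \emph{unlinked} if they do not alternate.

\begin{lem}\label{lem:chords}
To each crossing $z$ of each side one can assign points $\tz\in(z^-,z^+)$ and $q(z)\in\Gamma$ such that
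\begin{enumerate}[(a)]
\item $\lambda(z^+)\prec q(z)\prec\lambda(z^-)$,
\item $\omega(q(z))$ lies strictly between $\omega(\lambda(z^-))$ and $\omega(\lambda(z^+))$, and is less than $\omega(\lambda(z^+))$ if $z$ is rising,
\item the pairs $\{\tz,q(z)\}$ are pairwise disjoint and unlinked.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\omega-\omega(z)$ has opposite strict signs on the two arcs issuing from $z^-$ and $z^+$. By compactness, so does $\omega-\alpha_z$ for each $\alpha_z$ near $\omega(z)$. Choose the numbers $\alpha_z$ to be distinct for distinct crossings. The two arcs, together with $[z^-,z^+]$ and $[\lambda(z^+),\lambda(z^-)]$, bound a topological rectangle. The level set $\{\omega=\alpha_z\}$ separates two opposite edges of this rectangle, and so it contains a continuum joining the other two. Let $\tz$ and $q(z)$ be points of the continuum on those two edges. The continua lie in different level sets, so they are disjoint. This gives (c).
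\end{proof}

\section{Critical points on convex polygons}\label{sec:convex}

In this section $P$ is convex, so there are no marked points. Fix a side $e$, and for each other side $e'$ take $\psi_{e'}-\psi_e$ in $(0,2\pi)$. We say that $e'$ has \emph{type} $i\in\{1,2,3,4\}$ relative to $e$ if
\[
(i-1)\,\frac\pi2<\psi_{e'}-\psi_e<i\,\frac\pi2 .
\]
If $z\in\Gamma_e$ and $h_e(z)\ne0$, then the side that contains $\lambda(z)$ has a type, which we also call the type of $z$. It is odd if $h_e(z)>0$ and even if $h_e(z)<0$. By convexity, the type of a side is nondecreasing with respect to $\prec$. Lemma \ref{lem:order} therefore shows that
\begin{equation}\label{eq:drop}
\text{the type drops strictly at each change of sign of $h_e$ along $\Gamma_e$.}
\end{equation}

\begin{lem}\label{lem:one-side}
Let $e$ be a side of $P$.
\begin{enumerate}[(a)]
\item There are at most three crossings of $e$, and at most one is rising.
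\item If $z$ is rising, then $z^-$ has type $3$ and $z^+$ has type $2$.
\item If $z$ is rising and the angle at which $e$ begins is acute, then $h_e\ge0$ on the part of $\Gamma_e$ before $z$, and this part contains no crossing.
\item If neither angle of $e$ is obtuse, then $e$ has no falling crossing.
\end{enumerate}
\end{lem}

\begin{proof}
The function $h_e$ changes sign at each crossing, and there are only four types. At a rising crossing the type drops from odd to even, and the only such drop is from $3$ to $2$. So (a) and (b) follow from \eqref{eq:drop}.

If the angle at which $e$ begins is not obtuse, then no side has type $4$. If the angle at which $e$ ends is not obtuse, then no side has type $1$. A point before a rising crossing at which $h_e<0$ would have type $4$, and this proves (c). At a falling crossing the type drops from even to odd, which requires type $4$ or type $1$. This proves (d).
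\end{proof}

Lemma \ref{lem:one-side} allows $n$ rising crossings in all. To reach the sharp bound we compare different sides.

\begin{prop}\label{prop:two-sides}
At least two sides of $P$ have no rising crossing.
\end{prop}

\begin{proof}
We may assume that some rising crossing exists. Consider the pairs $\{\tz,q(z)\}$ for rising $z$ only. Call an arc of $\Gamma$ an \emph{ear} if it is bounded by one of these pairs and contains no point of any other. Since the pairs are unlinked, there are at least two ears. An ear starts at a point $\tz\in\Gamma_e$ and leaves $e$ through one of its two vertices. Let $e^*$ be the other side at that vertex.

\smallskip
(The side $e^*$ has no rising crossing) A reflection of the plane takes rising crossings to rising crossings, so we may assume that the ear runs counterclockwise from $\tz$ to $q(z)$. Suppose that $e^*$ has a rising crossing $w$. The ear does not contain $\widetilde w$, so it ends before $\widetilde w$. It does contain $\lambda(z^+)$, which is not on $e$. Hence $\lambda(z^+)$ lies on $e^*$. By Lemma \ref{lem:one-side}(b), $e^*$ has type $2$ relative to $e$, and so the angle between $e$ and $e^*$ is acute.

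Let $c$ be the value of $\omega$ at the start of $\Gamma_{e^*}$. By Lemma \ref{lem:one-side}(c) and \eqref{eq:h}, we have $c\le\omega<c+\pi/2$ on the part of $\Gamma_{e^*}$ before $w$. In particular $\omega(\lambda(z^+))=c$. Since $w$ is rising, $\omega\ge c$ all the way to $\widetilde w$. But $q(z)$ lies between $\lambda(z^+)$ and $\widetilde w$, and $\omega(q(z))<c$ by Lemma \ref{lem:chords}(b). This is a contradiction.

\smallskip
(Different ears give different sides) Suppose that two ears give the same side $e^*$. Then one of them runs counterclockwise from a point $\tz_1$ on the side $e_1$ that precedes $e^*$, and the other runs clockwise from a point $\tz_2$ on the side $e_2$ that follows $e^*$. The two ears are disjoint. So the points
\[
\tz_1,\quad \lambda(z_1^+),\quad q(z_1),\quad q(z_2),\quad \lambda(z_2^-),\quad \tz_2
\]
occur in this order on the arc of $\Gamma$ that runs along $e_1$, $e^*$, and $e_2$. As $\lambda(z_1^+)\notin e_1$ and $\lambda(z_2^-)\notin e_2$, both of these points lie on $e^*$. By Lemma \ref{lem:one-side}(b), both angles of $e^*$ are acute. Thus $e^*$ has no falling crossing, and we have just seen that it has no rising one. It follows that $\Gamma_{e^*}$ is a segment on which $\omega$ is constant. This segment contains $q(z_1)$ and $\lambda(z_1^+)$, contrary to Lemma \ref{lem:chords}(b).
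\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{thm:convex}]
Part (b) is contained in Lemma \ref{lem:one-side}(a). Let $R$ and $F$ be the total numbers of rising and falling crossings, and let $A$ be the number of vertices that are local extrema. Lemma \ref{lem:one-side} and Proposition \ref{prop:two-sides} give $R\le n-2$.

Along $\Gamma_e$, the function $\omega$ changes by $\pi$ times the number of rising crossings of $e$ minus the number of falling ones. The total change around $\Gamma$ is zero, and the exterior angles of $P$ add up to $2\pi$. Hence, by Lemma \ref{lem:vertex}(c),
\[
\pi(F-R)=\sum_v j(v)\le 2\pi-\pi A .
\]
Therefore $F+A\le R+2\le n$. The number of critical points, counted with order, is $R+F+A\le2n-2$. This proves (a).

For (c) it now suffices to show that each nonvertex local extremum accounts for a falling crossing, and that each other nonvertex critical point accounts for a rising one. Let $p$ be a nonvertex critical point, and choose coordinates with $L_e=\partial_x$ and $N_e=\partial_y$.

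If $p$ has order at least two, then $u_{yy}(p)=-\mu u(p)\ne0$ by Proposition \ref{prop:nodal}. So $u_y$ has one sign on the semicircle about $p$. The crossings on it then alternate, and both kinds occur.

If $p$ has order one, we may assume that $u_{xx}(p)>0$. Near $p$, the minimum of $u$ on each horizontal line is attained on the nodal arc of $u_x$, and $u_y$ has one sign along this arc. So $p$ is a local extremum if and only if this sign is positive. This happens exactly when the crossing is falling.
\end{proof}

\section{Polygons that need not be convex}\label{sec:general}

Without convexity there is no analogue of \eqref{eq:drop}. In its place we use the fact that a planar graph has few edges.

\begin{proof}[Proof of Theorem \ref{thm:general}]
There are $M\le n+m$ stations. For a crossing $z$, let $\sigma(z)$ be the station that contains $q(z)$ or, if there is none, the first station after $q(z)$. By Lemma \ref{lem:chords}(a), $\sigma(z)$ lies weakly between the stations of $\lambda(z^+)$ and $\lambda(z^-)$.

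Let $z_1,z_2,\dots$ be the crossings of a side $e$, in order. If $k\ge i+2$, then $h_e$ changes sign between $z_i^+$ and $z_k^-$. By Lemma \ref{lem:order}, the station of $\lambda(z_k^-)$ strictly precedes that of $\lambda(z_i^+)$, and so $\sigma(z_i)\ne\sigma(z_k)$. Hence each station equals $\sigma(z)$ for at most two crossings $z$ of $e$.

Represent the stations, in their cyclic order, by $M$ points on a circle. For each crossing $z$ of each side $e$, join $\Gamma_e$ to $\sigma(z)$ by a straight edge. By Lemma \ref{lem:chords}(c), no two of these edges cross. So there are at most $2M-3$ distinct edges, and at most $2n-3$ of them join two stations of the form $\Gamma_e$. Each edge of the latter kind comes from at most four crossings, and each remaining edge from at most two. The number of crossings is therefore at most
\[
2(2M-3)+2(2n-3)\le8n+4m-12 .
\]
The angles of $P$ add up to $(n-2)\pi$, so $m<2n/3$, and the bound is less than $11n$.
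\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Position $P$ as in the definition of a Lip-1 polygon. Modulo $\pi$, the direction of each side lies in $[-\pi/4,\pi/4]$. A reflex vertex is not a tip, so the directions through which the tangent turns there also lie in this interval. By Lemma \ref{lem:vertex}(b), the same holds for the values of $\omega$ near each singular vertex. Proposition \ref{prop:key} now shows that $\omega$ takes no value in $(\pi/4,3\pi/4)$ modulo $\pi$. After changing the sign of $u$ if necessary, we may assume that $|\omega|\le\pi/4$.

Near a crossing, $\omega$ would take all values close to $\psi_e+\pi/2$ modulo $\pi$, and some of these are excluded. So there is no nonvertex critical point. Along each graph, $\nabla u$ is tangent and points to the right, and so $u$ is strictly increasing. By Theorem \ref{thm:interior}, the tips are then the only local extrema. In particular, no second Neumann eigenfunction vanishes at a tip, and so the eigenspace is one-dimensional.
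\end{proof}

As a by-product we recover the uniqueness theorem of \cite{CGY}.

\begin{coro}\label{coro:triangle}
A second Neumann eigenfunction on a triangle has at most one nonvertex critical point. This point has order one and is not a local extremum.
\end{coro}

\begin{proof}
A triangle that is not acute is Lip-1. An acute triangle has no falling crossing by Lemma \ref{lem:one-side}(d), and it has at most one rising crossing by Proposition \ref{prop:two-sides}.
\end{proof}

\section{Polygons for which the bounds are attained}\label{sec:examples}

The next two propositions complete the proof of Theorem \ref{thm:convex}. The first construction is due to Miyamoto \cite{Miy}. We include a short proof.

\begin{prop}\label{prop:fan}
Let $n\ge3$, and let $P$ be the convex hull of $0$ and the points $e^{2ik\delta}$ with $0\le k\le n-2$. If $\delta>0$ is small, then the second Neumann eigenvalue of $P$ is simple. Each of the $n$ vertices is a global extremum of the eigenfunction, and the midpoints of the $n-2$ short sides are critical points.
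\end{prop}

\begin{proof}
The polygon $P$ is tiled by reflected copies of the right triangle $T$ with vertices $0$, $1$, and $e^{i\delta}\cos\delta$. So a second Neumann eigenfunction of $T$ extends by reflection to a Neumann eigenfunction $u$ of $P$.

Rescaling each ray through the origin maps $P$ and $T$ onto circular sectors of radius one, with bi-Lipschitz constant $1+O(\delta)$. The first three Neumann eigenvalues of a narrow sector of radius one are $0$, $j_{1,1}^2$, and $j_{1,2}^2$, where $j_{1,k}$ is the $k$th positive zero of $J_1$. By the min-max principle, $\mu_2(T)\to j_{1,1}^2$ and $\mu_3(P)\to j_{1,2}^2$ as $\delta\to0$. So for small $\delta$ the positive eigenvalue $\mu_2(T)$ of $P$ is less than $\mu_3(P)$. It therefore equals $\mu_2(P)$ and is simple.

The triangle $T$ is Lip-1 with tips $0$ and $1$. By Theorem \ref{thm:lip}, each vertex of $P$ is a global extremum of $u$. The midpoints are critical points by symmetry.
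\end{proof}

\begin{prop}\label{prop:three}
There is a convex polygon, not a rectangle, whose second Neumann eigenfunction has a nonvertex critical point of order three.
\end{prop}

\begin{proof}
For $t\in[0,1]$, let $g_t$ be affine on $[0,\frac12]$ and on $[\frac12,1]$, with
\[
g_t(0)=1+t,\qquad g_t(\tfrac12)=\tfrac32+t(1-t),\qquad g_t(1)=2-t .
\]
The polygon $H_t=\{0\le x\le1,\ |y|\le\delta g_t(x)\}$ is convex and is not a rectangle. As $\delta\to0$, its Neumann eigenvalues converge, uniformly in $t$, to those of the Neumann problem $-(g_tf')'=\mu g_tf$ on $[0,1]$, which are simple. A function that is odd in $y$ has Rayleigh quotient at least $(\pi/4\delta)^2$. So for small fixed $\delta$, the second eigenvalue of each $H_t$ is simple and its eigenfunction $u_t$ is even in $y$.

By Proposition \ref{prop:nodal} and symmetry, $u_t$ has no zero on the side $x=0$. Normalize it by $u_t(0,0)=1$. Then $\kappa(t)=\partial_y^2u_t(0,0)$ is continuous in $t$.

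For $t=0$ and $t=1$, the upper half of $H_t$ is a right trapezoid. It is Lip-1, and $u_t$ restricts to its second Neumann eigenfunction. For $t=0$ the origin is a tip, and so $\kappa(0)\le0$. For $t=1$ the point $(0,2\delta)$ is a tip, so $u_1$ increases from the origin to this point and $\kappa(1)\ge0$. Hence $\kappa(t)=0$ for some $t$. Since $\partial_yu_t(0,y)$ is odd in $y$, the origin has order at least three. By Theorem \ref{thm:convex}(b), the order is exactly three.
\end{proof}

\section{Unstable critical points}\label{sec:unstable}

We follow the idea of \cite[\S8 and \S9]{JM2}. We break the base of a triangle and slide the new obtuse vertex past the critical point, which cannot pass through that vertex.

We use the standard fact that the eigenfunction of a simple eigenvalue depends continuously on the vertices, even where an angle equals $\pi$. The dependence is continuous in $C^2$ away from the vertices. At a vertex, the coefficients in \eqref{eq:bessel} vary continuously and the error estimate is locally uniform, since the coefficients are determined by the values of $u$ on a circular arc of fixed radius.

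\begin{proof}[Proof of Theorem \ref{thm:unstable}]
At a critical point of odd order, the derivative of $u$ along the side changes sign. This persists under perturbation, so the point is stable. By Theorem \ref{thm:convex}(b), an unstable point therefore has order two. By Corollary \ref{coro:triangle}, triangles have no such point.

Now let $n\ge4$, and let $T$ be an isosceles triangle given by Proposition \ref{prop:fan}. Identify its base with an interval $[-\ell,\ell]$. By Proposition \ref{prop:nodal} and symmetry, we may take the eigenfunction to be positive on the base. By Theorem \ref{thm:lip}, applied to the two halves of $T$, its derivative along the base is negative on $(-\ell,0)$ and positive on $(0,\ell)$.

For $|s|\le\ell/2$ and small $\eta>0$, form a convex $n$-gon $P_s$ by adding the following vertices to those of $T$. One is the point $w_s$ at distance $\eta$ outside of the base over $s$. The other $n-4$ are equally spaced on a circular arc of height $\eta$ over the leg of $T$ that ends at $\ell$. Let $e_s$ be the side from $-\ell$ to $w_s$. For small $\eta$ the second eigenvalue of each $P_s$ is simple, and its normalized eigenfunction $u_s$ is close to that of $T$. Let $f_s$ be the derivative of $u_s$ along $e_s$ in the direction of $w_s$. If $\eta$ is small enough, then:
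\begin{enumerate}[(i)]
\item $u_s>0$ on $e_s$, and $f_s<0$ near the vertex $-\ell$, uniformly in $s$;
\item $f_{\ell/2}$ has a zero in the interior of $e_{\ell/2}$;
\item $f_{-\ell/2}$ has no zero in the interior of $e_{-\ell/2}$.
\end{enumerate}
Indeed, (i) follows from \eqref{eq:bessel}, because the angle at $-\ell$ is acute and $c_0>0$ there. Statement (ii) holds because the change of sign at $0$ persists. Statement (iii) holds away from $w_{-\ell/2}$ by (i) and continuity. It holds near $w_{-\ell/2}$ by \eqref{eq:bessel}, since there $\nu$ tends to $1$ and $b$ tends to a nonzero limit as $\eta\to0$.

Fix such an $\eta$. At $w_s$ we have $c_0>0$, and $\nu$ stays in a compact subset of $(1,2)$. Along $e_s$, the expansion \eqref{eq:bessel} at $w_s$ gives
\[
\partial_r\left(r^{1-\nu}\,\partial_ru_s\right)=-\frac{\mu c_0}{2}\,(2-\nu)\,r^{1-\nu}+O\left(r^{\nu-1}+r\right).
\]
This is negative for small $r$, uniformly in $s$. Hence $f_s'<0$ at each zero of $f_s$ that is close to $w_s$.

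Let $B$ be the set of $s$ such that $f_s$ has a zero in the interior of $e_s$. For $s\in B$, let $p_s$ be the zero nearest to $-\ell$. By (i), we have $f_s'(p_s)\ge0$. So $p_s$ stays a definite distance from both ends of $e_s$, and it follows that $B$ is closed. By (ii) and (iii), $B$ has a least element $s^*>-\ell/2$. For $s<s^*$, the function $u_s$ has no critical point in the interior of $e_s$, and it has none in the interior of $P_s$ by Theorem \ref{thm:interior}. Letting $s$ increase to $s^*$, we see that $p_{s^*}$ is unstable.
\end{proof}

\end{document}
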